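\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\let\set\mathbb

\begin{document}

\title{Walks in a cone are algebraic only if the cone is a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 60G50, 33C05, 35J05}
\keywords{Lattice walks, generating function, algebraic functions, Gessel walks,
non-convex cones, spherical polygons.}

\begin{abstract}
The complete generating functions of Gessel walks and of Kreweras walks are algebraic.
We prove that this phenomenon is confined to two dimensions. Consider lattice walks in
a polyhedral cone of $\set R^d$, convex or not, whose boundary is a manifold. The steps
may have any lengths and any positive weights. If the model is nondegenerate and its
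complete generating function is algebraic, then the cone is the product of a planar
sector and~$\set R^{d-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $S\subset\set Z^d$ of steps with weights $w_s>0$, a region
$\Omega\subseteq\set R^d$, and a lattice point $p\in\Omega$. Throughout, $d\geq2$.
Let $q(n;i)$ be the total weight of the walks from $p$ to $i$ which have $n$ steps
and visit only points of~$\Omega$. The \emph{complete generating function} of the
model is
\[
  Q(t;x)=\sum_{n=0}^\infty\Bigl(\sum_{i\in\set Z^d}q(n;i)\,
  x_1^{i_1}\cdots x_d^{i_d}\Bigr)t^n .
\]
It is \emph{algebraic} if $\Pi(Q,t,x)=0$ for some nonzero polynomial~$\Pi$, and
\emph{transcendental} otherwise. Which models have an algebraic generating function?

In a half-plane bounded by an axis, all of them do~\cite{BP03}. Once the region has a
corner, algebraicity is the exception, but it does occur.

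\begin{thm}\label{thm:known}\cite{Ge86,BM05,BK10,BM23}
For walks starting at the origin, $Q$ is algebraic in the following cases: Kreweras
steps $\{\leftarrow,\downarrow,\nearrow\}$ in the quadrant, Gessel steps
$\{\leftarrow,\swarrow,\nearrow,\rightarrow\}$ in the quadrant, and Kreweras steps
in the union of three quadrants $\{i_1\geq0\text{ or }i_2\geq0\}$.
\end{thm}

The Gessel case, due to Bostan and Kauers~\cite{BK10}, was unexpected. It is one of
four algebraic cases among the 79 quadrant models of Bousquet-M\'elou and
Mishna~\cite{BMM10}. For small steps in the quadrant the phenomenon is now understood,
also with weights~\cite{BBR21,DER24}. It is natural to ask whether similar surprises
are waiting in higher dimensions.

Bostan, Bousquet-M\'elou, Kauers and Melczer~\cite[\S3]{BBKM16} examined the octant
models with at most six small steps. They found no algebraic one that is genuinely
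three-dimensional, and conjectured that these series are transcendental. The usual
route to such a statement is to show that a critical exponent is
irrational~\cite{DW15,BRS14}. In the octant, this exponent is given by the first
Dirichlet eigenvalue of a spherical triangle~\cite{BPRT20}. It can be computed to high
precision~\cite{DS20}, but its irrationality is open even for the three-dimensional
Kreweras steps. The general results of Garbit and Raschel~\cite{GR21} for convex cones
exclude only rational generating functions.

We answer the question in all dimensions, for steps of any length, and without
convexity. The following terms are used.
\begin{itemize}
\item A \emph{cone} is a finite union $\Omega\neq\set R^d$ of closed convex polyhedral
  cones with apex $0$ and nonempty interior, such that $\partial\Omega$ is a
  topological manifold. Convex polyhedral cones and the closures of their complements
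  are examples. So are saddle-shaped regions such as the set of points of $\set R^3$
  with at most one negative coordinate.
\item A \emph{wedge} is a cone which, in suitable linear coordinates, is the product
  of a planar sector and~$\set R^{d-2}$. Half-spaces are wedges.
\item A model is \emph{nondegenerate} if $0$ lies in the interior of the convex hull
  of~$S$, and if its walks reach points arbitrarily far from~$\partial\Omega$.
\end{itemize}
Some condition of the last kind is needed, since walks which never meet the boundary,
or cannot leave~$p$, have a rational generating function.

\begin{thm}\label{thm:main}
If a nondegenerate model in a cone $\Omega$ has an algebraic complete generating
function, then $\Omega$ is a wedge.
\end{thm}

For $\Omega=\set R_{\geq0}^3$, this proves the conjectured transcendence of $Q$ for
all nondegenerate models. For non-convex cones in the plane, there is also a weaker
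form of algebraicity: $Q$ may become algebraic after series of quadrant walks are
subtracted~\cite{BM16}. We show that this fails as well for walks avoiding an octant
(Cor.~\ref{cor:octant}).

\medskip
The proof needs no information on the arithmetic nature of an eigenvalue. Algebraicity
survives a scaling limit, and in the limit we see the whole first eigen\emph{function}
of a spherical polygon. This function must be algebraic, and its normal derivative can
have no integer exponent at a vertex. Riemann's formula for the Cauchy problem then
shows that these two properties are incompatible along any side of length less
than~$\pi$. Only wedges have no such side.

\section{A Rehearsal: Wedges}\label{sec:wedge}

We first set up the scaling limit in a situation where its outcome is known. Consider
a nondegenerate model in a wedge. Rescale the weights exponentially so that the drift
vanishes, and choose coordinates in which the steps have identity covariance. Let
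$\theta$ be the opening angle of the wedge in these coordinates. For Gessel walks,
$\theta=3\pi/4$.

\begin{thm}\label{thm:wedge}{\upshape(cf.~\cite{DW15,BRS14})}
If $Q$ is algebraic, then $\theta/\pi$ is rational.
\end{thm}

The lemmas leading to this statement are formulated so that they apply unchanged in
Section~\ref{sec:cones}. We use freely that derivatives and compositions of analytic
algebraic functions are algebraic. Let us say that a function $f$ on an open subset of
$\set R^m$ or $\set C^m$ has \emph{degree at most~$D$} if $\Pi(f(z),z)=0$ for a nonzero
polynomial $\Pi$ of total degree at most~$D$.

\begin{lem}\label{lem:degree}
\begin{enumerate}
\item A pointwise limit of functions of degree at most $D$ has degree at most~$D$.
\item If $f$ is holomorphic of degree at most $D$, and $\varphi$ is a polynomial map
  of degree at most~$2$, then $f\circ\varphi$ has degree at most $2D$ on every
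  connected open set where it is defined.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), normalize the polynomials to have norm $1$ and take a convergent subsequence.
For (2), the polynomial $\Pi(Z,\varphi(z)+c)$ is nonzero for generic~$c$, and it
annihilates $f(\varphi(z)+c)$. Let $c\to0$, apply (1) on a small ball, and continue
analytically.
\end{proof}

Below, $c$ and $K$ denote nonzero real constants whose values may change.

\subsection{Tilting}\label{sec:tilt}

Let $a\in\partial\Omega$ and let $\Omega_a$ be the tangent cone of $\Omega$ at~$a$. It
is invariant under translation by~$\set Ra$. If $a=0$, then $\Omega_a=\Omega$.
Otherwise, there is an $\varepsilon>0$ such that $\Omega$ and $\Omega_a$ agree in the
ball of radius $\varepsilon m$ about~$ma$, for all $m>0$. Suppose that we are given a
subspace $V\ni a$ of codimension $k$ with $\Omega_a+V=\Omega_a$. For a wedge we take
$a=0$ and $k=2$. In Section~\ref{sec:cones} we will have $k=3$.

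After multiplying $a$ by a small positive number, we may assume that it is interior to
the convex hull of~$S$. Then there are unique $\zeta\in\set R^d$ and $t_0>0$ such that
the numbers $t_0w_se^{\zeta\cdot s}$ form a probability distribution on $S$ with
mean~$a$. They depend continuously on~$a$. Let $X_n$ be the random walk with these
steps and $X_0=p$, let $\tau$ be its exit time from~$\Omega$, and put
$b_n=\set P(\tau>n)$. Then
\begin{equation}\label{eq:Qprob}
  Q(t_0z;e^{\zeta_1+\eta_1},\dots,e^{\zeta_d+\eta_d})
  =e^{\zeta\cdot p}\sum_{n\geq0}z^n\,\set E[e^{\eta\cdot X_n};\tau>n].
\end{equation}

\begin{lem}\label{lem:regular}
If $Q$ is algebraic, then $b_n\sim cn^{-\beta}$ for some rational $\beta\geq0$.
\end{lem}
\begin{proof}
Take $a'$ close to $a$ in the interior of~$\Omega$. We claim that the walk tilted to
have drift $a'$ survives forever with positive probability. By the law of large
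numbers, it suffices to reach a point at bounded distance from $ma'$ for some
large~$m$.

The steps generate a lattice of full rank as a monoid. Hence every continuous path
starting at a point of $\set Z^d$ can be followed by a walk within a fixed
distance~$R_0$. Take a reachable point $y$ at distance at least $R$
from~$\partial\Omega$. It lies in one of the convex cones which make up~$\Omega$. Let
$e$ be a fixed interior unit vector of that cone. For $r\geq0$, the distance from
$y+re$ to $\partial\Omega$ is at least $\max(R-r,cr)$ with $c>0$. This exceeds $R_0$
if $R$ is large. Follow this ray to $y+me$, go straight to~$me$, and continue to $ma'$
along the $m$-fold dilate of a fixed path in the interior of~$\Omega$. (The interior is
connected by the Jordan--Brouwer theorem.) This proves the claim.

As $a'\to a$, the ratios of the step probabilities of the two walks tend to~$1$.
Therefore $b_n$ does not decay exponentially, and $\sum b_nz^n$ has radius of
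convergence~$1$. This series is algebraic by \eqref{eq:Qprob} and
Lemma~\ref{lem:degree}, and singular at $z=1$ by Pringsheim's theorem. So one of its
derivatives, say the $j$th, is asymptotic to $c(1-z)^{-\gamma}$ with $\gamma>0$
rational. Karamata's theorem~\cite[XIII.5]{Fe71} gives
$\sum_{m\leq n}m^jb_m\sim cn^\gamma$. Since $b_n$ is monotone,
$b_n\sim cn^{\gamma-j-1}$.
\end{proof}

\subsection{Scaling}\label{sec:scale}

Choose a linear map $L\colon\set R^d\to\set R^k$ with kernel $V$ such that the steps of
$Y_n=LX_n$ have identity covariance. They are centered, because $a\in V$. Let $C$ be the
interior of~$L\Omega_a$, and let $T$ be its intersection with the unit sphere. For a
wedge, $T$ is an arc of length~$\theta$. In Section~\ref{sec:cones} it will be the
inside of a simple spherical polygon.

Let $U_1,U_2,\dots$ be an orthonormal basis of Dirichlet eigenfunctions of~$T$, with
$U_1>0$. Write the eigenvalues as $\nu_j(\nu_j+k-2)$ with
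$0<\nu_1<\nu_2\leq\cdots$. The functions $u_j(y)=|y|^{\nu_j}U_j(y/|y|)$ are harmonic
in~$C$, and they are continuous on $\set R^k$ when extended by zero. We abbreviate
$U=U_1$, $u=u_1$ and $\nu=\nu_1$.

The limit law in the next lemma is that of Denisov and Wachtel~\cite{DW15}. Their
hypotheses do not cover our cones and drifts, so we give a proof. The idea of deriving
the limit law from the regular variation of $b_n$ goes back to Garbit~\cite{Ga11}.

\begin{lem}\label{lem:limit}
Suppose that $b_n\sim cn^{-\beta}$.
\begin{enumerate}
\item There is a $\kappa>0$ such that
  $\set P(|X_n-na|>r\sqrt n\mid\tau>n)\leq Ke^{-\kappa r^2}$ for all $n\geq1$, $r>0$.
\item We have $\beta=\nu/2$, and the law of $Y_n/\sqrt n$ given $\tau>n$ converges to
  the law with density $c\,u(y)e^{-|y|^2/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $r$ is large. Put $n_j=\lfloor n/2^j\rfloor$. If
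$|X_n-na|>r\sqrt n$, then for some $j$ with $2^j\leq n$ the centered increment of $X$
between the times $n_{j+1}$ and $n_j$ has norm at least $cr2^{-j/4}\sqrt n$. By
Hoeffding's inequality, this has probability at most $K\exp(-cr^22^{j/2})$ with $c>0$.
The increment is independent of the event $\tau>n_{j+1}$, whose probability is at most
$K2^{\beta j}b_n$. Now sum over~$j$.

(2) By (1), the conditional laws $\mu_n$ of $Y_n/\sqrt n$ are tight. The set
$\mathcal M$ of their limit points is compact and has uniformly Gaussian tails. Let
$(\mathcal K_t)$ be the semigroup of Brownian motion killed outside~$C$. For
$\mu\in\mathcal M$ and $0<t<1$, pass to a subsequence along which $\mu_n\to\mu$ and
$\mu_{\lfloor tn\rfloor}\to\mu'\in\mathcal M$. The Markov property at time
$\lfloor tn\rfloor$ and Donsker's theorem give
\begin{equation}\label{eq:markov}
  \int f\,d\mu=t^{-\beta}\int(\mathcal K_{1-t}f)(\sqrt t\,y)\,\mu'(dy)
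\end{equation}
for bounded continuous~$f$. Indeed, for $tn\leq m\leq n$ we have $X_m-ma=O(\sqrt n)$
with high conditional probability, and then $X_m\in\Omega$ is equivalent to
$Y_m\in\overline C$. Moreover, the killing is almost surely continuous in the limit,
because Brownian motion started on $\partial C$ leaves $\overline C$ at once.

By \eqref{eq:markov}, every $\mu\in\mathcal M$ has a bounded density carried by~$C$. So
$\int u\,d\mu$ is positive, and by compactness it lies between two positive constants.
For $\vartheta>0$ we have
\[
  \mathcal K_t\bigl(u_je^{-\vartheta|y|^2/2}\bigr)
  =(1+\vartheta t)^{-\nu_j-k/2}\,u_j\,
   \exp\Bigl(-\frac{\vartheta|y|^2}{2(1+\vartheta t)}\Bigr),
\]
since the right side is a bounded solution of the heat equation with the correct
initial and boundary values. Thus \eqref{eq:markov} yields
\[
  \int u_je^{-\vartheta|y|^2/2}\,d\mu
  =\frac{t^{\nu_j/2-\beta}}{(1+\vartheta(1-t))^{\nu_j+k/2}}
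   \int u_j\exp\Bigl(-\frac{\vartheta t|y|^2}{2(1+\vartheta(1-t))}\Bigr)d\mu'.
\]
For $j=1$ and $\vartheta\to0$ this reads $\int u\,d\mu=t^{\nu/2-\beta}\int u\,d\mu'$.
As $t$ is arbitrary, $\beta=\nu/2$ and $\int u\,d\mu'=\int u\,d\mu$. Now fix
$\vartheta$ and let $t\to0$. We find that $\int u_je^{-\vartheta|y|^2/2}\,d\mu$ is zero
for $j\geq2$ and equals $(1+\vartheta)^{-\nu-k/2}\int u\,d\mu$ for $j=1$. A suitable
multiple of $u(y)e^{-|y|^2/2}\,dy$ has the same integrals. These integrals
determine~$\mu$, by the uniqueness of Laplace transforms and the completeness of
the~$U_j$.
\end{proof}

\subsection{Consequences}

For a wedge, $\nu=\pi/\theta$. Lemmas~\ref{lem:regular} and~\ref{lem:limit} therefore
prove Theorem~\ref{thm:wedge}. But algebraicity constrains more than the exponent. Fix
an integer $N>\nu/2$, and define, for $\xi\in\set R^k$ and $\lambda>|\xi|^2$,
\begin{align*}
  M(t,\xi)&=\int_C t^{-\nu-k/2}u(y)\,e^{-|y|^2/2t+\xi\cdot y}\,dy,\\
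  \Phi(\lambda,\xi)&=\int_0^\infty(-t/2)^Ne^{-\lambda t/2}M(t,\xi)\,dt .
\end{align*}
Completing the square gives, with a standard Gaussian vector~$Z$,
\begin{equation}\label{eq:gauss}
  M(t,\xi)=(2\pi)^{k/2}e^{t|\xi|^2/2}\,\set E\bigl[u(\xi+Z/\sqrt t\,)\bigr].
\end{equation}
So the integral $\Phi$ converges for $\lambda>|\xi|^2$, and it is analytic there.

\begin{lem}\label{lem:transfer}
If $Q$ is algebraic, then $\Phi$ is algebraic. Moreover, for every sufficiently
small~$\xi$, the function $\lambda\mapsto\Phi(\lambda,\xi)$ is the $N$th derivative of
an algebraic function.
\end{lem}
\begin{proof}
Let $1<\lambda<2$ and $|\xi|<\delta$, and put $\eta=L^{\mathsf T}\xi$. Define
\[
  F_n(\lambda,\xi)=\frac{e^{-\zeta\cdot p}}{nb_n}\,
  Q\Bigl(t_0\bigl(1-\tfrac{\lambda}{2n}\bigr);x\Bigr),\qquad
  x_i=e^{\zeta_i}\Bigl(1+\frac{\eta_i}{\sqrt n}+\frac{\eta_i^2}{2n}\Bigr).
\]
The substitution is polynomial of degree~$2$. By~\eqref{eq:Qprob},
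\begin{equation}\label{eq:Fn}
  F_n=\frac1{nb_n}\sum_{m\geq0}\Bigl(1-\frac\lambda{2n}\Bigr)^m\,
  \set E\Bigl[e^{\xi\cdot Y_m/\sqrt n+O((m+1)n^{-3/2})};\tau>m\Bigr].
\end{equation}
If $\delta<1$ is small and $n$ is large, Lemma~\ref{lem:limit}(1) bounds the
expectation by $Kb_me^{m/4n}$. If $m/n\to t>0$, the expectation divided by $b_n$ tends
to $cM(t,\xi)$, by Lemma~\ref{lem:limit}. Hence $\partial_\lambda^NF_n$ is a Riemann
sum dominated by $Kt^{N-\nu/2}e^{-t/4}$, and it converges boundedly to~$c\,\Phi$.

By Lemma~\ref{lem:degree}, applied to $Q$ and to its $N$th derivative in the first
variable, the degrees of $F_n$ and $\partial_\lambda^NF_n$ are bounded. So $\Phi$ is
algebraic. For fixed~$\xi$, subtract from $F_n$ its Taylor polynomial of degree $N-1$
at $\lambda=3/2$. The resulting functions of $\lambda$ still have bounded degree, and
they converge to an $N$-fold primitive of~$c\,\Phi$.
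\end{proof}

\section{General cones}\label{sec:cones}

We now prove Theorem~\ref{thm:main}. Suppose that $Q$ is algebraic and that $\Omega$ is
not a wedge, so that $d\geq3$. There are two steps.
\begin{enumerate}
\item \emph{Localize:} choose $a$ and $V$ so that $T$ is a spherical polygon with a
  side of length less than~$\pi$.
\item \emph{Prove} that
  \begin{enumerate}
  \item the eigenfunction $U$ is algebraic;
  \item its normal derivative has no integer exponent at any vertex;
  \item these two facts contradict each other along the short side.
  \end{enumerate}
\end{enumerate}
The second step uses $Q$ only through the conclusion of Lemma~\ref{lem:transfer}.

\subsection{Localizing}

By the \emph{vertices} of a spherical polygon we mean the points where its angle is
not~$\pi$. Its \emph{sides} are the arcs between consecutive vertices.

\begin{lem}\label{lem:local}
There are $a$ and $V$ as in \S\ref{sec:tilt}, with $k=3$, such that $\partial T$ is a
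simple closed polygon having a side of length less than~$\pi$.
\end{lem}
\begin{proof}
Cut $\set R^d$ along the coordinate hyperplanes and along the facet hyperplanes of the
convex cones which make up~$\Omega$. Then $\partial\Omega$ is a union of faces of the
resulting fan. Let $F\subset\partial\Omega$ be a face of dimension $d-3$, let $a$ be a
point in its relative interior, and let $V$ be its span. Near~$a$, the manifold
$\partial\Omega$ is the product of $V$ and the cone over the finite graph~$\partial T$.
Computing local homology shows that $\partial T$ is a simple closed curve.

Suppose that this curve has no side shorter than~$\pi$. Then either it is a great
circle, or the two sides issuing from a vertex meet again at the antipode. In both
cases $\Omega_a$ is a wedge. It remains to show that this cannot happen for every~$F$.

Assume that it does. Call a face of dimension $d-2$ in $\partial\Omega$ a
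\emph{crease} if the two facets of $\partial\Omega$ containing it span different
hyperplanes. Near a relative interior point of any face of dimension $d-3$, the union
of the creases is then empty or a single subspace of dimension $d-2$. It follows that
the whole span of a crease consists of creases. It also follows that a hyperplane
contains at most one such span, since two of them would meet in dimension $d-3$.

Let $H$ be a hyperplane containing a facet of~$\partial\Omega$. The union of the facets
of $\partial\Omega$ in $H$ is bounded by creases, so it is $H$ or half of~$H$. In the
second case, apply the same argument to the other hyperplane along the bounding
crease. Either way, $\partial\Omega$ contains the boundary of a wedge. By invariance of
domain, the connected manifold $\partial\Omega$ equals this boundary. So $\Omega$ is a
wedge, contrary to our assumption.
\end{proof}

We fix this choice of $a$ and~$V$, and use the notation of Section~\ref{sec:wedge}.

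\subsection{Proving}\label{sec:proving}

\subsubsection{Algebraicity of the eigenfunction}

For $\xi\in C$, formula~\eqref{eq:gauss} gives
\[
  \lim_{\varepsilon\to0^+}\varepsilon^{N+1}\Phi(|\xi|^2+\varepsilon,\xi)=c\,u(\xi).
\]
By Lemmas~\ref{lem:degree} and~\ref{lem:transfer}, $u$ is algebraic on~$C$.

Let $g$ be the inner normal derivative of $U$ on~$\partial T$. It is positive on the
open sides, by Hopf's lemma. Since $U$ extends analytically across each open side by
reflection, $g$ is there an algebraic function of $e^{i\sigma}$, where $\sigma$ is arc
length. Consequently, at either end of a side, $g$ has a convergent Puiseux expansion
in the distance $r$ to the vertex. At a vertex of angle $\theta$ one has the standard
bound $|\nabla U|=O(r^{\pi/\theta-1})$. So all exponents exceed~$-1$, and Green's
formula applies in~$C$.

\subsubsection{Exponents at the vertices}

\begin{lem}\label{lem:exponents}
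None of these Puiseux expansions of $g$ contains a term with an integer exponent.
\end{lem}
\begin{proof}
Let $\xi$ be small, and let $G(\lambda)$ be algebraic with
$G^{(N)}=\Phi(\cdot,\xi)$. Put $E=(\lambda-|\xi|^2)G$. We will see that an integer
exponent is incompatible with the algebraicity of~$E$.

Integration by parts gives
\[
  E^{(N+1)}(\lambda)
  =\int_0^\infty(-t/2)^{N+1}e^{-\lambda t/2}\bigl(2\partial_tM-|\xi|^2M\bigr)dt .
\]
The function $t^{-\nu-3/2}u(y)e^{-|y|^2/2t}$ solves the heat equation
$2\partial_t=\Delta$ and vanishes on~$\partial C$. By Green's formula,
\[
  2\partial_tM-|\xi|^2M=-\int_{\partial T}g(\omega)\int_0^\infty
  t^{-\nu-3/2}R^{\nu}e^{-R^2/2t+R\,\xi\cdot\omega}\,dR\,d\omega .
\]
Substitute $R=r\sqrt t$ and $t=\rho^2/\lambda$, and put $\alpha=\nu+1$ and
$\alpha'=2N+2-\nu$. We obtain
\begin{equation}\label{eq:E}
  E^{(N+1)}(\lambda)=c\int_{\partial T}g(\omega)\,
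  \lambda^{-\alpha'/2}\,\Psi\Bigl(\frac{\xi\cdot\omega}{\sqrt\lambda}\Bigr)d\omega,
\end{equation}
where
\[
  \Psi(s)=\int_0^\infty\!\!\int_0^\infty
  r^{\alpha-1}\rho^{\alpha'-1}e^{-(r^2+\rho^2)/2+sr\rho}\,dr\,d\rho
  \qquad(\operatorname{Re}s<1).
\]
We have $\Psi^{(n+2)}(0)=(n+\alpha)(n+\alpha')\Psi^{(n)}(0)$, that is,
$(1-s^2)\Psi''-(2N+4)s\Psi'-\alpha\alpha'\Psi=0$. As $\Psi$ is holomorphic at $s=-1$,
\[
  \Psi(s)=c\cdot{}_2F_1\bigl(\alpha,\alpha';N+2;\tfrac{1+s}2\bigr).
\]
Thus \eqref{eq:E} continues $E$ to the upper half-plane. Near $s=1$, the connection
formula~\cite[15.3.12]{AS64} has the shape
$\Psi(s)=A_0(s)(1-s)^{-N-1}+B_0(s)\log(1-s)$, with $A_0,B_0$ real-analytic and
$A_0(1)\neq0$.

Fix a vertex~$v$, and let $e_1,e_2$ be the unit tangent vectors of the two sides
issuing from it. They are linearly independent. Choose $\xi$ generic with
$h_0:=\xi\cdot v>0$. Then $\xi\cdot e_1$ and $\xi\cdot e_2$ are nonzero, and the
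function $\omega\mapsto\xi\cdot\omega$ takes the value $h_0$ at no other vertex and at
no critical point of a side. Let $m(h)\,dh$ be the image of the measure $g\,d\omega$
under this function. Near $h_0$, the density $m$ is the sum of an analytic function and
of the contributions of the two sides at~$v$.

Near $(h,\lambda)=(h_0,h_0^2)$, expand $\lambda^{-\alpha'/2}\Psi(h/\sqrt\lambda)$ in
powers of $\lambda-h^2$ and integrate $N+1$ times in~$\lambda$. The result is
$A(h,\lambda)\log(\lambda-h^2)+B(h,\lambda)$, where $A,B$ are real-analytic and
$A(h_0,h_0^2)\neq0$. The part of \eqref{eq:E} with
$|\xi\cdot\omega-h_0|\geq\varepsilon$ continues analytically from the upper half-plane
to a neighborhood of~$h_0^2$. Hence, for real $\lambda\neq h_0^2$ close to $h_0^2$,
\begin{equation}\label{eq:ImE}
  \operatorname{Im}E(\lambda+i0)
  =c\int_{h_0}^{\sqrt\lambda}A(h,\lambda)\,m(h)\,dh
  +(\text{a function analytic at }h_0^2).
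\end{equation}

Suppose that a function has a Puiseux expansion on each side of a point $x_0$. In each
expansion keep only the terms $c\,(x-x_0)^j$ with $j\in\set Z$, and call the right
series minus the left series the \emph{defect} at~$x_0$. Analytic functions have defect
zero. So has $\operatorname{Im}E(\lambda+i0)$, because both of its expansions come from
a single Puiseux expansion of the algebraic function~$E$.

Now suppose that an integer exponent occurs in $g$ at~$v$. Let $j\geq0$ be the smallest
one, and let $c_1,c_2$, not both zero, be the coefficients of $r^j$ on the two sides.
On side~$l$ we have $h-h_0=(\xi\cdot e_l)\,r+O(r^2)$. This analytic change of variable
preserves exponents modulo~$\set Z$. It turns $c_lr^j\,dr$ into a density with leading
term $c_l(h-h_0)^j(\xi\cdot e_l)^{-j}|\xi\cdot e_l|^{-1}$, supported on the side of
$h_0$ given by the sign of $\xi\cdot e_l$. The defect of $m$ at $h_0$ is therefore
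\[
  \Bigl(\frac{c_1}{(\xi\cdot e_1)^{j+1}}+\frac{c_2}{(\xi\cdot e_2)^{j+1}}\Bigr)
  (h-h_0)^j+O\bigl((h-h_0)^{j+1}\bigr).
\]
The leading coefficient is nonzero for generic~$\xi$. Then the right side of
\eqref{eq:ImE} has a defect of order exactly $j+1$, a contradiction.
\end{proof}

\subsubsection{Incompatibility along a short side}

We use Riemann's formula in complex characteristic coordinates, a classical device for
elliptic equations in two variables~\cite{Ve67}. Put
\[
  \omega(z,w)=\frac1{\cos\frac{z-w}2}
  \Bigl(\cos\frac{z+w}2,\ \sin\frac{z+w}2,\ -i\sin\frac{z-w}2\Bigr).
\]
For $z=\sigma+i\eta$ and $w=\sigma-i\eta$, this is the point
$(\cos\sigma,\sin\sigma,\sinh\eta)/\cosh\eta$ of the sphere, so $(\sigma,\eta)$ are
Mercator coordinates. The eigenvalue equation becomes
\begin{equation}\label{eq:pde}
  4\,U_{zw}+\frac{\nu(\nu+1)}{\cos^2\frac{z-w}2}\,U=0 .
\end{equation}
After an orthogonal change of coordinates, the short side is
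$\{\omega(\sigma,\sigma):0\leq\sigma\leq\ell\}$ with $\ell<\pi$, and its inner normal
points north. On the open side, $U=0$ and $U_\eta=g(\sigma)$.

Let $P_\nu$ be the Legendre function. It is holomorphic off $(-\infty,-1]$, and
$P_\nu(1)=1$. Define
\[
  \mathcal R(z,w;\sigma)=P_\nu\bigl(\omega(z,w)\cdot\omega(\sigma,\sigma)\bigr)
  =P_\nu\Biggl(\frac{\cos\bigl(\frac{z+w}2-\sigma\bigr)}{\cos\frac{z-w}2}\Biggr).
\]
The argument of $P_\nu$, increased by~$1$, equals
$2\cos\frac{\sigma-z}2\cos\frac{\sigma-w}2\big/\cos\frac{z-w}2$. Since $\ell<\pi$, this
is positive for $z,w,\sigma\in[0,\ell]$. So $\mathcal R$ is holomorphic on $D^3$ for
some bounded convex neighborhood $D\subset\set C$ of $[0,\ell]$.

We claim that, for $z$ and $w$ near $\ell/2$,
\begin{equation}\label{eq:riemann}
  2i\,U(\omega(z,w))=\int_w^zg(\sigma)\,\mathcal R(z,w;\sigma)\,d\sigma .
\end{equation}
For each $\sigma$, the function $\mathcal R$ is a zonal eigenfunction, so it
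solves~\eqref{eq:pde}. It equals $1$ identically for $\sigma=z$ and for $\sigma=w$. So
the boundary terms vanish when $\partial_z\partial_w$ is applied to the integral, and
the integral solves~\eqref{eq:pde} too. For $z=w$ it vanishes, and its derivative
$\partial_\eta=i(\partial_z-\partial_w)$ is $2ig$. Now \eqref{eq:riemann} follows from
uniqueness in the analytic Cauchy problem.

Fix a real $w$ near $\ell/2$, and let $f(z)$ be the function in~\eqref{eq:riemann}. The
left side shows that $f$ is an algebraic function of~$e^{iz}$. Its continuations
inside~$D$, avoiding a finite set, thus give finitely many branches. They are permuted
by a finite monodromy group. Let $\langle f\rangle$ be the average of $f$ over this
group. The functions
\[
  f_0(z)=\int_w^0g(\sigma)\,\mathcal R(z,w;\sigma)\,d\sigma,\qquad
  f_\ell(z)=\int_w^\ell g(\sigma)\,\mathcal R(z,w;\sigma)\,d\sigma
\]
are holomorphic in all of~$D$. For $0<z<\ell$, we have
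\[
  f(z)-f_0(z)=\int_0^zg(\sigma)\,\mathcal R(z,w;\sigma)\,d\sigma .
\]
By Lemma~\ref{lem:exponents}, the Puiseux expansion of this integral at $z=0$ has no
integer exponent. So its average over the local monodromy at $0$ is zero, and hence so
is its average over the whole group. This means that $\langle f\rangle=f_0$. The same
argument at $z=\ell$ gives $\langle f\rangle=f_\ell$. Therefore
\[
  \int_0^\ell g(\sigma)\,\mathcal R(z,w;\sigma)\,d\sigma=0
\]
for $z\in D$ and real $w$ near $\ell/2$. By analytic continuation, this holds for all
$z,w\in D$.

Take $z=\ell$ and $w=0$. The argument of $P_\nu$ is then
$\cos(\ell/2-\sigma)/\cos(\ell/2)\geq1$. For $x\geq1$, Laplace's integral
$P_\nu(x)=\frac1\pi\int_0^\pi(x+\sqrt{x^2-1}\cos\varphi)^\nu\,d\varphi$ is positive. As
$g>0$, the integral over $[0,\ell]$ is positive. This contradiction proves
Theorem~\ref{thm:main}. \qed

\subsection{Consequences}

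\begin{cor}
For $d\geq3$, every nondegenerate model of walks confined to the orthant~$\set N^d$, or
avoiding the negative orthant of~$\set Z^d$, has a transcendental complete generating
function.
\end{cor}

By Theorem~\ref{thm:known}, both assertions fail for $d=2$. Between the orthant and its
complement there are saddle-shaped cones, which arise in a ballot problem.

\begin{cor}
Let $1\leq r<m$. Count the sequences of votes for $m$ candidates in which, at every
moment, fewer than $r$ candidates are strictly ahead of the first one. Their generating
function, with one variable for each candidate, is algebraic if and only if $m\leq3$.
\end{cor}
\begin{proof}
The leads of the first candidate over the $d=m-1$ others form a walk from the origin.
Its steps are $(1,\dots,1)$ and the negatives of the unit vectors, and it is confined to
the set $\Omega$ of points whose $r$th smallest coordinate is nonnegative. The
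generating function turns into $Q$ under the substitution
$(tx_1\cdots x_d,\,t/x_1,\dots,t/x_d)$, which does not affect algebraicity. The
boundary of $\Omega$ is a graph in the direction $(1,\dots,1)$, hence a manifold, and
the model is nondegenerate. The boundary contains open pieces of all $d$ coordinate
hyperplanes, so $\Omega$ is not a wedge if $d\geq3$. The case $m=2$ is the classical
ballot problem, and both cases with $m=3$ are contained in Theorem~\ref{thm:known}.
\end{proof}

Square lattice walks avoiding a quadrant have a transcendental generating function.
However, Bousquet-M\'elou~\cite{BM16} showed that it differs from an algebraic series
by a linear combination of series counting walks confined to quadrants. No such
decomposition exists in dimension three.

\begin{cor}\label{cor:octant}
Let $Q$ count the walks of a nondegenerate model avoiding the negative octant
of~$\set Z^3$. Let $Q_1,\dots,Q_r$ count walks with the same weighted steps and any
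starting points, each confined to a region contained in some half-space. Then
$Q-\sum_j\pi_jQ_j$ is transcendental for all
$\pi_1,\dots,\pi_r\in\set C[t,x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$.
\end{cor}
\begin{proof}
Take $a=0$ and $V=\{0\}$. By~\cite[Thm.~1 and Remark~4]{DW15}, a centered walk with
bounded steps in a starlike cone satisfies $b_n\sim cn^{-\nu/2}$, provided that it can
reach arbitrarily distant points in a fixed closed subcone of the interior. Our cone is
starlike, and the proviso was checked in the proof of Lemma~\ref{lem:regular}. (A
translation by $(1,1,1)$ reduces our closed cone to their open one.) So
Lemma~\ref{lem:limit} applies. Since $T$ strictly contains a hemisphere, $\nu<1$.

A centered walk stays in a half-space for $m$ steps with probability $O(m^{-1/2})$. Fix
$\beta'$ with $\nu/2<\beta'<1/2$. By H\"older's inequality, for small $\delta$ the
expectations in the analogue of \eqref{eq:Fn} for $Q_j$ are
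$O((m+1)^{-\beta'}e^{m/4n})$. Thus, if $Q$ is replaced by $Q-\sum_j\pi_jQ_j$ in the
definition of~$F_n$, then $\partial_\lambda^NF_n$ changes only by
$O(n^{\nu/2-\beta'})$, which tends to zero. If the new series were algebraic, the
conclusion of Lemma~\ref{lem:transfer} would therefore hold, and \S\ref{sec:proving}
would give a contradiction.
\end{proof}

Theorem~\ref{thm:main} concerns the complete generating function. It does not decide
the nature of a given specialization such as $Q(t;1,\dots,1)$, and it does not cover
degenerate models, so these parts of the conjecture in~\cite{BBKM16} are not settled
here. Nor does it say which step sets are algebraic in a wedge. It shows that, for
nondegenerate models in cones, this planar question is the only one left.

\begin{thebibliography}{99}

\bibitem{AS64} M.~Abramowitz and I.~A. Stegun,
\emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

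\bibitem{BBR21} O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel,
Counting quadrant walks via Tutte's invariant method,
\emph{Comb. Theory} 1 (2021), no.~3.

\bibitem{BPRT20} B.~Bogosel, V.~Perrollaz, K.~Raschel and A.~Trotignon,
3D positive lattice walks and spherical triangles,
\emph{J. Combin. Theory Ser. A} 172 (2020), 105189.

\bibitem{BBKM16} A.~Bostan, M.~Bousquet-M\'elou, M.~Kauers and S.~Melczer,
On 3-dimensional lattice walks confined to the positive octant,
\emph{Ann. Comb.} 20 (2016), 661--704.

\bibitem{BK10} A.~Bostan and M.~Kauers,
The complete generating function for Gessel walks is algebraic,
\emph{Proc. Amer. Math. Soc.} 138 (2010), 3063--3078.

\bibitem{BRS14} A.~Bostan, K.~Raschel and B.~Salvy,
Non-D-finite excursions in the quarter plane,
\emph{J. Combin. Theory Ser. A} 121 (2014), 45--63.

\bibitem{BM05} M.~Bousquet-M\'elou,
Walks in the quarter plane: Kreweras' algebraic model,
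\emph{Ann. Appl. Probab.} 15 (2005), 1451--1491.

\bibitem{BM16} M.~Bousquet-M\'elou,
Square lattice walks avoiding a quadrant,
\emph{J. Combin. Theory Ser. A} 144 (2016), 37--79.

\bibitem{BM23} M.~Bousquet-M\'elou,
Enumeration of three-quadrant walks via invariants: some diagonally symmetric models,
\emph{Canad. J. Math.} 75 (2023), 1566--1632.

\bibitem{BMM10} M.~Bousquet-M\'elou and M.~Mishna,
Walks with small steps in the quarter plane,
\emph{Contemp. Math.} 520 (2010), 1--39.

\bibitem{BP03} M.~Bousquet-M\'elou and M.~Petkov\v sek,
Walks confined in a quadrant are not always D-finite,
\emph{Theoret. Comput. Sci.} 307 (2003), 257--276.

\bibitem{DS20} J.~Dahne and B.~Salvy,
Computation of tight enclosures for Laplacian eigenvalues,
\emph{SIAM J. Sci. Comput.} 42 (2020), A3210--A3232.

\bibitem{DW15} D.~Denisov and V.~Wachtel,
Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

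\bibitem{DER24} T.~Dreyfus, A.~Elvey Price and K.~Raschel,
Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness,
preprint, 2024.

\bibitem{Fe71} W.~Feller,
\emph{An Introduction to Probability Theory and Its Applications}, vol.~II,
2nd ed., Wiley, 1971.

\bibitem{Ga11} R.~Garbit,
A central limit theorem for two-dimensional random walks in a cone,
\emph{Bull. Soc. Math. France} 139 (2011), 271--286.

\bibitem{GR21} R.~Garbit and K.~Raschel,
The generating function of the survival probabilities in a cone is not rational,
arXiv:2111.05027.

\bibitem{Ge86} I.~M. Gessel,
A probabilistic method for lattice path enumeration,
\emph{J. Statist. Plann. Inference} 14 (1986), 49--58.

\bibitem{Ve67} I.~N. Vekua,
\emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\end{thebibliography}

\end{document}
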